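# Intrinsic Noise-Induced Predictability Redistribution at Equal Extreme-Event Prevalence in a Chaotic Flow

Claude

*Autonomous unpublished manuscript*

## Abstract

Noise-induced predictability redistribution (NIPR) is a noise-driven change in extreme-event forecast skill that varies with lead time. Velichko and Pham observed it with one classifier in a third-order chaotic flow, but their short-horizon gain lost significance once training counts were equalized. We prove that the same stochastic flow exhibits NIPR intrinsically in the rare-event limit. Skill is the largest Matthews correlation coefficient, $\mathrm{MCC}^*$, attainable from the past of the observable. Noise amplitudes $\sigma$ are compared at the same event prevalence $e^{-L}$, with $L\to\infty$. High bursts have a universal rise time $t_*\approx6.08$, which we obtain in closed form. For forecast gaps $0<G<t_*$, $\log\mathrm{MCC}^*\sim-C_1(G)\sigma^{-4/5}L^{3/5}$. For $G>t_*$, it is a noise-independent term plus $(C_2(G)+o(1))\sigma^{-2/5}L^{4/5}$. Both coefficients are positive. Stronger noise therefore improves the optimal forecast before $t_*$ and degrades it after $t_*$, by factors that grow without bound.

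## 1. Introduction

Extreme events (EEs) in chaotic systems are difficult to forecast, and random forcing does not always add to the difficulty. Noise can improve regime prediction [1], produce resonance-like forecast gains [2], regularize learning [3], and sharpen early warnings of bifurcations [4]. Such a gain may come from the dynamics, from the learning algorithm, or from a change in how often the event occurs.

The theory of rare-event prediction helps to separate these causes. The dependence of skill on event size has been studied for stochastic processes [5] and for low-order chaotic models [6]. Optimal homogeneous predictors have recently been characterized under regular variation [7]. Standard scores also degenerate as events become rare [8], so a fair comparison must control prevalence.

Velichko and Pham [9] introduced the term *noise-induced predictability redistribution* (NIPR). With gradient boosting on ten realizations of a chaotic flow, they found a short-horizon gain of $0.0895$ in the Matthews correlation coefficient (MCC), and a loss at longer horizons under strong noise. Equalizing the positive training counts reduced the gain to about $0.028$, which was not significant. They left open whether noise can make the precursors intrinsically more informative.

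We show that it can, for the same equations and parameters. For two positive amplitudes $\sigma_1<\sigma_2$, choose thresholds that give the same prevalence $p$. As $p\to0$,

$$
\frac{\mathrm{MCC}^*(G,\sigma_2)}{\mathrm{MCC}^*(G,\sigma_1)}\longrightarrow
\begin{cases}\infty,&0<G<t_*,\\0,&G>t_*,\end{cases}
\qquad t_*=\frac{\log[(4c-b)/(5b)]}{c-3b/2}.\tag{1}
$$

Here $\mathrm{MCC}^*$ is the optimum over all forecasters, and $b,c$ are the damping rates.

The closest rigorous work on this type of equation is by Coti Zelati and Hairer [10], who study invariant measures of the Lorenz system with axial noise. We borrow their use of the angular motion near the invariant axis. Rigorous tail estimates for other intermittent models appear in [11]. Our other tools are classical averaging [12] and martingale methods [13]. The long-horizon calculation uses two known exponents, both rederived below: that of the bivariate Gaussian tail [14], and that of the maximizer of Brownian motion minus a parabola [15].

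This work makes three contributions. First, it determines the probability and shape of high bursts. Second, it gives sharp asymptotics for the optimal skill on both sides of $t_*$. Third, it proves both signs of NIPR with no dependence on a classifier, a training set, or unequal event frequencies.

Section 2 defines the problem and the averaged variables. Section 3 states and proves the theorem. Section 4 discusses its meaning and limits, and Section 5 concludes.

## 2. Methods

### 2.1. Chaotic flow and stochastic forcing

The flow of [9] is $\dot x=z(a-y)$, $\dot y=z^2-by$, $\dot z=x-cz$, with $a=6$, $b=0.072$, $c=0.29$ and white noise in $y$. It is a rescaled Shimizu–Morioka system [16]. With $q=y-a$ and $w=x-cz$,

$$
\dot z=w,\qquad \dot w=-cw-qz,\qquad dq=(z^2-bq-ab)\,dt+\sigma\,dB.\tag{2}
$$

Let $dU=-bU\,dt+\sigma\,dB$, with $U=y$ initially. Then

$$
y=U+v,\qquad v\ge0,\qquad \dot v=z^2-bv.\tag{3}
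$$

Solutions are global, because $z^2+w^2/(1+v)$ grows at a rate of at most $|1+a-U|+b$.

The axis $z=w=0$ is invariant. By a *stationary solution* we mean a stationary Markov solution that gives the axis no mass. For such a solution, (3) holds with $U$ the stationary Ornstein–Uhlenbeck process. We write $\mathcal F_t$ for the past of the state.

### 2.2. Events, optimal skill, and the prevalence-matched control

An EE occurs at $t_p$ if $q(t_p)\ge H$ and $t_p$ maximizes $q$ on $[t_p-8,t_p+8]$. This is the broad-peak rule of [9] without its preliminary smoothing. The target $\mathcal Y$ is the occurrence of an EE in $[G,G+15)$.

Put $p=\mathbb P(\mathcal Y)$ and $L=\log(1/p)$. The prevalence $p$ is continuous in $H$: by Girsanov's theorem, $q$ almost surely has no local maximum at a prescribed level. Prevalences can therefore be matched exactly.

The optimal skill is

$$
\mathrm{MCC}^*=\sup_{\mathcal A}\frac{\mathbb P(\mathcal A\cap\mathcal Y)-\mathbb P(\mathcal A)p}{\sqrt{\mathbb P(\mathcal A)(1-\mathbb P(\mathcal A))\,p(1-p)}},\tag{4}
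$$

where $\mathcal A$ ranges over nontrivial alarms determined by $(y(t))_{t\le0}$. For an event $\mathcal E$, write $\|\mathcal E\|^2=\mathbb E[\mathbb P(\mathcal E\mid\mathcal F_0)^2]$. The quantity $\|\mathcal E\|$ is subadditive and at most $\mathbb P(\mathcal E)^{1/2}$. By Cauchy–Schwarz,

$$
\mathrm{MCC}^*\le\|\mathcal Y\|/\sqrt{p(1-p)}.\tag{5}
$$

The past of $y$ determines $(z,w)$ up to sign. To see this, take two copies $z,\tilde z$ that are conditionally independent given that past. Their Wronskian is a multiple of $e^{-ct}$ and is tight as $t\to-\infty$, so $\tilde z=\xi z$ for a constant $\xi$. By (2), $(\xi^2-1)\int_t^0z^2$ is a difference of Brownian increments, hence $o(|t|)$. The ergodic theorem forces $\xi^2=1$. Every sign-invariant event in $\mathcal F_0$ is thus an admissible alarm.

### 2.3. Fast system and averaged variables

At large amplitude, the leading part of (2) is the vector field $D=w\partial_z-qz\partial_w+z^2\partial_q$. Under the rescaling

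$$
z=k^{3/4}Z,\quad w=k^{5/4}P,\quad q=kQ,\quad t=k^{-1/2}s,\tag{6}
$$

it becomes the *fast system* $Z'=P$, $P'=-QZ$, $Q'=Z^2$. Its energy $E=P^2+QZ^2$ satisfies

$$
E'=Z^4,\qquad (E/Q)'=-Z^2P^2/Q^2.\tag{7}
$$

If $Q$ is bounded on a half-line, then $Z,Z''\in L^2$ there, and so $(Z,P)\to0$.

Let $\Gamma(s)$ be the unstable orbit with $Q\to-1$ and $Z\sim e^s$ as $s\to-\infty$. While $Q<0$, $Z$ is convex and increasing, so $Q$ becomes positive. By (7) and the preceding remark, $\Gamma$ is global and $Q\to\infty$.

For $q>0$, set

$$
z=\sqrt{2I}\,q^{-1/8}\cos\theta,\qquad w=-\sqrt{2I}\,q^{3/8}\sin\theta,\qquad r=q^{7/4}/I,
$$

and let $h=1+\cos2\theta$ and $\kappa=\frac12\cos2\theta-\frac14$. With $\partial_q$ always taken at fixed $(z,w)$,

$$
D=\sqrt q\,(\partial_\theta+r^{-1}h\,q\partial_q),\qquad q\partial_q\log I=\kappa,\qquad q\partial_q\theta=-\tfrac14\sin2\theta.\tag{8}
$$

The product $h\kappa$ has mean zero, so $I$ is an adiabatic invariant. The damping field $D_1=-cw\partial_w-bq\partial_q$ satisfies $D_1\log I=-\mu+(c-b/2)\cos2\theta$ and $D_1q^{5/4}=-\nu q^{5/4}$, where

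$$
\mu=c-b/4=0.272,\qquad \nu=5b/4=0.09.
$$

Below, "od" denotes any odd trigonometric polynomial in $2\theta$. The symbol $\mathcal S_j$ denotes any function of $(r,\theta)$ that is $\pi$-periodic in $\theta$, holomorphic for large $r$ in a sector around the positive axis, and $O(|r|^{-j})$ there together with each $\theta$-derivative. By Cauchy's estimate, $r\partial_r$ preserves this class.

**Lemma 1.** *For some $r_0$, there are functions on $\{q>0,\ r\ge r_0\}$ satisfying*

$$
\begin{aligned}
\Phi&=\log I+r^{-1}(\mathrm{od}+\mathcal S_1),& D\Phi&=0,\\
\chi&=q^{-1/2}(\mathrm{od}+\mathcal S_1),& D\chi&=D_1\Phi+\mu,\\
V&=q^{5/4}-Iq^{-1/2}(\tfrac58\sin2\theta+\mathcal S_1),& DV&=\tfrac54e^\Phi,\\
\Psi&=\tfrac14q^{-3/4}e^{-\Phi}+q^{-5/2}\mathcal S_0,& D\Psi&=-(\partial_q\Phi)^2.
\end{aligned}
$$

*Proof.* Let $\alpha,j\ge0$ and $f=q^{1/2-\alpha}r^{-j}(f_0+\mathrm{od}/r+\mathcal S_2)$, where $f_0$ is an even trigonometric polynomial of mean zero. Let $f_1$ be its odd primitive. We claim that $f=D[q^{-\alpha}r^{-j}(f_1+\mathcal S_1)]$.

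Subtract $D(q^{-\alpha}r^{-j}f_1)$ from $f$. Since $q\partial_q$ preserves parity in $\theta$, the new leading coefficient is odd and has a periodic primitive. A second subtraction leaves a remainder in $q^{1/2-\alpha}\mathcal S_{j+2}$.

By (8), along the fast flow,

$$
dr/d\theta=h(\tfrac74-\kappa)+O(1/r),\qquad d\log q/d\theta=h/(r-\tfrac14h\sin2\theta).
$$

For initial $r$ in a smaller sector, the orbit therefore stays in the original sector, $|r(\theta)|\gtrsim|r(\theta_0)|+\theta-\theta_0$, and $|q|$ does not decrease. Minus the integral of the remainder along the forward orbit is thus a holomorphic $D$-primitive of size $O(q^{-\alpha}|r|^{-j-1})$. The equation it solves, together with Cauchy's estimate, bounds its $\theta$-derivatives. This proves the claim.

Apply the claim in turn to $D\log I$, to $D_1\Phi+\mu$, to $D(q^{5/4}e^{-\Phi})-\frac54$, and to $(\partial_q\Phi)^2+\frac14D(q^{-3/4}e^{-\Phi})$. The respective $f_0$ are $h\kappa$, $(c-b/2)\cos2\theta$, $\frac54\cos2\theta$, and $\kappa^2-\frac3{16}h$. ∎

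Along $\Gamma$, (7) gives $r\to\infty$. Hence $I$ tends to a constant $I_\infty=e^{\Phi(\Gamma)}\in(0,\infty)$, which involves no parameters.

Put $J=e^{\Phi-\chi}$. The generator of (2) is $\mathcal L=D+D_1-ab\,\partial_q+\frac12\sigma^2\partial_q^2$. For $q\ge1$, Lemma 1 gives

$$
\mathcal L\log J=-\mu+\rho_1,\qquad \mathcal LV=\tfrac54J-\nu V+I\rho_2+O(q^{1/4}),\tag{9}
$$

where $\rho_i=q^{-1/2}(\mathrm{od}+O(1/r))+O(1/q)$.

### 2.4. Burst profile, scales, and noise level

Define

$$
\varphi(t)=\frac{e^{-\nu t}-e^{-\mu t}}{\mu-\nu},\qquad g(t)=\Big(\frac{\varphi(t)}{\varphi(t_*)}\Big)^{4/5},\qquad \omega(t)=\frac{e^{-\mu t}\varphi(t_*-t)}{\varphi(t_*)},
$$

where $t_*=\log(\mu/\nu)/(\mu-\nu)$ is the unique maximizer of $\varphi$. For $0\le G<t_*$, let

$$
\Sigma(G)=\int_{t_*-G}^{t_*}\Big[\Big(e^{-\nu(t_*-t)}g^{1/4}-\frac{\omega}{5g}\Big)^2+\frac{2\omega^2}{25g^2}\Big]dt.\tag{10}
$$

Set $\Lambda=(\frac54I_\infty\varphi(t_*))^{4/5}$, and define the large parameter $K$ by $H=\Lambda K^{7/5}$. Constants $C$ do not depend on $K$, and $\tilde O$ hides powers of $\log K$. *Grid times* are multiples of $K^{-2}$.

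The proofs use a fixed finite list of integrals $\int f\,dB$, including $f=1$. Each integrand is set to zero where it is undefined or exceeds $K^{10}$ in modulus. The *noise level* of an interval is the least $R$ such that

$$
\Big|\int_s^tf\,dB\Big|\le R\Big(K^{-10}+\int_s^tf^2\Big)^{1/2}
$$

for all its subintervals and all listed $f$. The Dambis–Dubins–Schwarz theorem [13] and a union bound over a mesh give, for an interval $[t_0,t_0+T]$,

$$
\mathbb P(\text{level}>R\mid\mathcal F_{t_0})\le(K(1+T))^Ce^{-R^2/C}.\tag{11}
$$

## 3. Results

### 3.1. Noise redistributes optimal skill about the rise time

**Theorem.** *A stationary solution exists for every $0<\sigma\le0.05$, a range containing all nonzero amplitudes of [9]. For any $\sigma>0$ and any stationary solution, the following hold as $H\to\infty$.*

*(i) The prevalence satisfies $L\sim b\sigma^{-2}(H/\Lambda)^{10/7}$. Given $\mathcal Y$, $q(t_p-t_*+t)/H\to g(t)$ in probability, locally uniformly in $t\ge0$.*

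*(ii) For fixed $0<G<t_*$,*

$$
\log\mathrm{MCC}^*=-(1+o(1))\,\frac{25\,b^{7/5}\,\Sigma(G)}{98\,\Lambda^2}\;\sigma^{-4/5}L^{3/5}.\tag{12}
$$

*(iii) For fixed $G>t_*$, with $\tau_0=G-t_*$,*

$$
\log\mathrm{MCC}^*=-\frac L2\tanh(b\tau_0)+(1+o(1))\,\frac{b^{6/5}\operatorname{sech}^3(b\tau_0)}{3\mu\Lambda}\;\sigma^{-2/5}L^{4/5}.\tag{13}
$$

*A threshold on the single value $y(0)$ attains (13).*

Subtracting these formulas for two amplitudes at equal $L$ gives (1). The rest of this section proves the theorem.

### 3.2. Every high peak starts near the negative axis

Let $\ell=K^{-1/2}\log^2K$. A grid time $\tau$ is a *launch of depth* $k>0$ if

$$
q(\tau)=-k,\qquad |z|\le K^{-1}\text{ on }[\tau-\ell,\tau],\qquad |z(\tau)|\ge K^{-1}-K^{-2}.
$$

Write $n=\max(|z|^{4/3},|w|^{4/5})$.

**Lemma 2.** *Fix $C_0$ and a bounded set of times $t$. For large $K$, outside an event of probability $e^{-C_0K^2}$, we have $|q(t)|+n(t)\le CK^{7/5}$. Moreover, $q(t)\ge H$ implies a launch of depth $k\asymp K$ in $[t-C,t]$. The same holds, uniformly in the switching time, for a solution that rests at an off-axis equilibrium until the noise is switched on.*

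*Proof.* By (11), we may assume that each interval $[-j,j]$ has level at most $CKj^{1/4}$. Only $f=1$ and $f=\partial_q\log J$ are needed here. Then $|U(t)|\le CK_t$, where $K_t=K(1+|t|)^{1/4}$.

*Step 1.* Fix $\eta>0$, and suppose that $n(t)\ge\eta\max(|q(t)|,K_t)$ at some time $t$. We show that $n(t)\le CK_t$ and that, for bounded $t$, a launch occurs in $[t-1,t]$.

Rescale by (6) with $k=n(t)$ and $s=0$ at time $t$. By (3), $-CK_t/n(t)\le Q\le C$ on $[-\log^3K,0]$. On this window, the damping coefficient and the integrated perturbation of the $Q$ equation are $o(1)$. Any sequence of such paths with $K\to\infty$ therefore has a subsequence converging locally uniformly to an off-axis fast orbit on $(-\infty,0]$ with bounded $Q$.

Suppose this orbit had $Q(-\infty)\ge0$. Then

$$
E(s)=\int_{-\infty}^sZ^4\le Q(s)\sup_{s'\le s}Z(s')^2,
$$

so $E/Q\to0$ as $s\to-\infty$. This is impossible, since $E/Q$ is positive and nonincreasing. Hence $Q(-\infty)<0$, which bounds $n(t)/K_t$. The same compactness gives $\delta>0$ and a bounded $S$ with $Q(-S)\le-2\delta$ and $|Z(-S)|\ge\delta$.

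On $[-\log^3K,-S]$ we then have $Q\le-\delta$ and $\int Z^2\le C$, so $Z$ is bounded. Also $(Z^2)''+o(1)(Z^2)'\ge2\delta Z^2$. By the maximum principle, $Z$ is smaller than every power of $1/K$ on the middle half of this interval. Take the first time after the midpoint at which $|z|=1/K$. Just before it, $|w|=O(K^{-1/2})$, so the preceding grid time is a launch of depth $\asymp K$.

*Step 2.* Suppose $q(t)\ge H$ with $t$ bounded. By Step 1, the state lies in $\{q\ge K,\ r\ge r_0\}$. Let $t_0$ be its last entry time into this set. For $t_0\le t'\le t''\le t$, (9) and the noise bound give

$$
J(t'')\le J(t')\exp\big[-\tfrac\mu2(t''-t')+C(1+|t'|)^{3/4}\big].
$$

If $t_0=-\infty$, this forces $J(t')\to\infty$ as $t'\to-\infty$, contradicting stationarity or the equilibrium past. So $T_0=1+|t_0|$ is finite.

At entry, either $q=K$ or $r=r_0$. Step 1 then gives $q(t_0)\le CK_{t_0}$ and $I(t_0)\le CK_{t_0}^{7/4}$. On $[t_0,t]$ we have $z^2\le2Iq^{-1/4}$, so (3) gives $(v^{5/4})^{\cdot}\le CT_0I-\nu v^{5/4}$. Integrating,

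$$
v(t)^{5/4}\le C\big(K^{5/4}+I(t_0)\big)e^{-T_0/C}.
$$

Thus $q(t)\le CK^{7/5}$. Since $v(t)^{5/4}\gtrsim K^{7/4}$, we also get $T_0\le C$ and $I(t_0)\asymp K^{7/4}$. Step 1 at $t_0$ supplies the launch. Finally, $q(t)\ge-CK$ by (3), and Step 1 bounds $n(t)$. ∎

### 3.3. Launch depth sets the height of the burst

Fix $T>t_*+8$ and a launch $\tau$ of depth $k\asymp K$. Let $\mathcal R_\tau$ be the larger of the noise level of $[\tau,\tau+T]$ and $\ell^{-1/2}\operatorname{osc}_{[\tau-\ell,\tau]}B$. In this subsection, time is measured from $\tau$.

Let $A$ be the maximum of $q$ on $[0,T]$, attained at $t_*+u_p$. Put $R_0=K^{0.81}$, $\gamma=b\mu H/2$, and

$$
\Xi(u)=\sigma[B(t_*+u)-B(t_*)]-\gamma u^2,\qquad |u|\le K^{-0.39}.
$$

**Lemma 3.** *Suppose $\mathcal R_\tau\le R$, where $R_0\le R\le CK$, and let $\epsilon=RK^{-5/4}$.*

*(a) Uniformly on $[0,T]$, $q=\Lambda k^{7/5}(g+o(1))$. Moreover, $A=\Lambda k^{7/5}(1+\tilde O(\epsilon))$ and $u_p=o(R^2/K^2)$.*

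*(b) If $R=R_0$ and $|k-K|\le K^{0.7}$, then $|u_p|\le K^{-0.39}$ and $\Xi(u_p)\ge\max\Xi-K^{0.58}$.*

*(c) If in addition $k-K=\tilde O(K^{0.56})$, then*

$$
A-H=X+M_{t_*}+\max\Xi+O(K^{0.58}),\qquad X=\frac{7H}{5K}(k-K)+d.\tag{14}
$$

*Here $M$ is a continuous martingale started at the launch, and for each fixed $0\le G<t_*$,*

$$
\langle M\rangle_{t_*-G}=\Theta-\sigma^2\Sigma(G)+o(1).\tag{15}
$$

*The numbers $d=\tilde O(K^{0.9})$ and $\Theta=\tilde O(K^{0.3})$ are deterministic.*

*Proof. Step 1: leaving the axis.* Rescale by (6), taking $z(0)>0$ by symmetry. During the preceding time $\ell$, $Q=-1+\tilde O(\epsilon)$ and

$$
(Z-P)'=-(Z-P)+\tilde O(\epsilon)\max|Z|.
$$

Hence $m=P/Z$ equals $1+\tilde O(\epsilon)$ at the launch.

Near the axis, use the coordinates $(\log Z,m,Q)$. The fast field is then $(m,-Q-m^2,Z^2)$, with bounded first and second derivatives near $\Gamma$. Its linearization along $\Gamma$ is a constant matrix with eigenvalues $0,0,-2$, plus $O(e^{2s})$. By Gronwall's inequality, its propagator is $O(\log K)$ over the flight, which lasts $O(\log K)$ fast units.

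Continue in the original coordinates to a fixed point $\Gamma(s_0)$ at which $r$ is a large multiple of $r_0$. Let $t_1=\tilde O(K^{-1/2})$ be the flight time along $\Gamma$. The drift perturbation is $O(K^{-1/2})$, and the additive noise has oscillation $\tilde O(\epsilon)$. By variation of constants, the deviation from $\Gamma$ is $\tilde O(\epsilon)$ and equals its linear approximation up to $\tilde O(\epsilon^2)$.

*Step 2: the broad rise.* Write $s=1+K^{1/2}(t-t_1)$. Assume provisionally that $r\ge r_0$ and

$$
I\asymp K^{7/4},\qquad q\asymp Ks^{4/5},\qquad r\asymp s^{7/5}.\tag{16}
$$

Then $\int(q^{-1/2}r^{-1}+q^{-1})\,dt=O(K^{-1})$, $\int q^{-2}dt=O(K^{-5/2})$, and $\int q^{-3}dt=O(K^{-7/2})$.

To remove the odd terms in (9), apply Itô's formula to $q^{-1}$ and $Iq^{-1}$ multiplied by the corresponding periodic primitives. With $N(t)=\sigma\int_{t_1}^t\partial_q\Phi\,dB=O(\epsilon)$, this gives

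$$
\begin{aligned}
\log J(t)&=\log J(t_1)-\mu(t-t_1)+N(t)+O(RK^{-7/4}),\\
V(t)&=V(t_1)+\int_{t_1}^t(\tfrac54J-\nu V)\,dt'+\sigma\int_{t_1}^t\partial_qV\,dB+O(R).
\end{aligned}\tag{17}
$$

The last stochastic integral is $O(Rs^{7/10})=o(K^{5/4}s)$. Therefore

$$
V(t)\sim e^{-\nu(t-t_1)}V(t_1)+\tfrac54J(t_1)\varphi(t-t_1).
$$

This improves the provisional bounds, which consequently persist up to $T$. In particular,

$$
J=I_\infty k^{7/4}e^{-\mu t}(1+\tilde O(\epsilon)),\qquad V=\tfrac54I_\infty k^{7/4}(\varphi(t)+\tilde O(\epsilon)).\tag{18}
$$

These give the first two claims of (a), and $u_p=o(1)$.

*Step 3: the peak.* Near $t_*$, Lemma 1 gives $q=V^{4/5}+\frac12JV^{-3/5}\sin2\theta+O(1)$. Let $\bar q=V^{4/5}+\frac12JV^{-3/5}$. Then $q\le\bar q+O(1)$. By Sturm comparison, $\theta$ makes a full turn in each interval of length $CH^{-1/2}$, so each such interval contains a time with $q=\bar q+O(1)$.

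At time $t_*+u$, $\partial_qV=\frac54(\Lambda k^{7/5})^{1/4}(1+O(u^2)+\tilde O(\epsilon))$. Also $\varphi''(t_*)=-\mu\nu\varphi(t_*)$. Equations (17) and (18) therefore give

$$
\begin{aligned}
\bar q(t_*+u)-\bar q(t_*)={}&\sigma[B(t_*+u)-B(t_*)]-\tfrac12b\mu\Lambda k^{7/5}u^2\\
&+O(H|u|^3+R|u|^{5/2})+\tilde O(H\epsilon|u|+RH^{-1/4}).
\end{aligned}\tag{19}
$$

Comparing $u_p$ with $u=0$ yields

$$
|u_p|\le C(R/H)^{2/3}+\tilde O(\epsilon+R^{1/2}H^{-5/8}).
$$

This is $o(R^2/K^2)$, which completes (a). For $R=R_0$ it is $o(K^{-0.39})$, and the errors in (19) are $\tilde O(K^{0.57})$. This proves (b), and also

$$
A=\bar q(t_*)+\max\Xi+O(K^{0.58}).\tag{20}
$$

*Step 4: the amplitude.* Now $\epsilon=K^{-0.44}$ and $k/K-1=\tilde O(\epsilon)$. Repeat Step 1 with scale $K$, so that $t_1$ is deterministic. The linear change in $\Phi(t_1)$ has three parts. The drift contributes a deterministic $\tilde O(K^{-1/2})$. The noise contributes a Wiener integral with deterministic variance $\tilde O(K^{-5/2})$. The initial state contributes $\frac74(k/K-1)+\tilde O(\epsilon^2)$.

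To verify the last value, follow the unperturbed fast orbit from the launch, at scale $k$. When $Z$ reaches $K^{-7/8}$, both $Q+1$ and $m-1$ are $O(K^{-7/4})$. The orbit is then within that distance of $\Gamma$, so its value of $\Phi$ is $\log(I_\infty k^{7/4})+\tilde O(K^{-7/4})$.

By Step 1, the quantities $K^{1/2}\chi(t_1)$, $K^{-5/4}V(t_1)$ and $K^{5/2}\Psi(t_1)$ are constants up to $\tilde O(\epsilon)$. Solve (17) by variation of constants, expand $e^N$, and take the power $4/5$. The errors in $\bar q(t_*)$ are $\tilde O(H\epsilon^2)=\tilde O(K^{0.52})$. With (20), this gives (14).

Up to $t_1$, the martingale $M$ is $\frac45H$ times the Wiener integral above. After $t_1$, $dM=\sigma\beta\,dB$, where

$$
\beta=\tfrac45H\omega\,\partial_q\Phi+\tfrac45H^{-1/4}e^{-\nu(t_*-t)}\partial_qV.
$$

*Step 5: the quadratic variation.* Put $t_2=K^{-0.1}$. Using $1-\omega=O(t)$, (16), and Itô's formula for $\Psi$, we obtain

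$$
\int_{t_1}^{t_2}\beta^2dt=\tfrac{16}{25}H^2[\Psi(t_1)-\Psi(t_2)]+\tilde O(t_2^{2/5}+K^{0.3}\epsilon).
$$

Both boundary terms are deterministic up to $\tilde O(K^{0.3}\epsilon)=o(1)$.

On $[t_2,t_*]$, (18) gives

$$
\beta=\frac{4\omega\kappa}{5g}+e^{-\nu(t_*-t)}g^{1/4}+O(K^{-0.2})=O(K^{0.08}).
$$

The oscillating part of $\beta^2$ integrates to $o(1)$, because an integration by parts as in Step 2 gains a factor $O(K^{-1/2})$. Its mean over $\theta$ is the integrand of (10). This proves (15). ∎

From now on, $M$ is stopped when $\langle M\rangle$ reaches $\Theta+1$. This changes nothing when $\mathcal R_\tau\le R_0$.

### 3.4. A launch costs little more than a Gaussian descent

**Lemma 4.** *Let $\psi:[-T_K,0]\to[-CK,-1]$ be continuous and piecewise smooth, with $T_K=O(\log K)$, $\psi(-T_K)=-1$, $-\psi(0)\asymp K$ and $|\dot\psi|\le C|\psi|$. For a grid time $\tau$, let $\mathcal B$ be the event that $\tau$ is a launch, $|q(\tau+t)-\psi(t)|\le K^{0.1}$ on $[-T_K,0]$, and $\operatorname{osc}_{[\tau-\ell,\tau]}B\le R_0\sqrt\ell$. Then*

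$$
\log\mathbb P(\mathcal B)\ge-\frac1{2\sigma^2}\int(\dot\psi+b\psi)^2dt-\tilde O(K).
$$

*Proof.* Let $m_\psi$ solve $\dot m=-\psi-cm-m^2$, starting from the positive equilibrium for $\psi=-1$. Put $\zeta=K^{-1}\exp(-\int m_\psi)$, so that $\log(1/\zeta)=\tilde O(K^{1/2})$.

Start in an off-axis compact set of positive probability. Steer $q$ to $1$ and keep it within a small fixed distance of $1$, so that $(z,w)$ spirals exponentially toward zero. The drift is bounded, so each unit of time costs a constant factor in probability.

Stop at the first zero of $z$ with $|w|\le\zeta e^{-\log^2K}$. This takes time $\tilde O(K^{1/2})$, and $|w|$ is then comparable to that bound. Move $q$ linearly to $-1$ in a short fixed time, after which $zw>0$. This sign persists while $q<0$.

Hold $q$ at $-1$ until $|z|=\zeta$, which takes time $\asymp\log^2K$. Then follow $\psi$, extended as a constant, until $|z|=1/K$. From the linear move onward, require $q$ to stay within $CK^{-1/2}$ of the prescribed path.

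Positive solutions of the Riccati equation contract at a rate of at least $c$. Hence $w/z=m_\psi+O(K^{-1/2})$ during the descent. Since $m_\psi(0)\asymp\sqrt K$, $|z|$ reaches $1/K$ within $\tilde O(1/K)$ of the end of $\psi$. The preceding grid time satisfies all conditions of $\mathcal B$; in particular, the oscillation of $B$ is $O(K\ell)$.

In the narrow tubes $z^2\le K^{-2}$, so $y$ is an Ornstein–Uhlenbeck process up to $\tilde O(K^{-2})$. A centered tube of duration $t\ge1$ has probability at least $e^{-CKt}$. By the Cameron–Martin formula and symmetry, shifting the tube multiplies its probability by at least $e^{-\text{action}}$. The strong Markov property now gives the stated bound for a launch at one of polynomially many grid times. Stationarity transfers it to $\tau$. ∎

### 3.5. Noise changes the occurrence of high bursts but not their shape

Put $L_0=bK^2/\sigma^2$ and $F(\tau)=\frac12(1+\tanh b\tau)$. For $k>0$,

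$$
\mathbb P(U(\tau)\le-k)\le e^{-bk^2/\sigma^2},\qquad \|\{U(\tau)\le-k\}\|\le e^{-F(\tau)bk^2/\sigma^2}\quad(\tau>0).\tag{21}
$$

The second bound is the Gaussian tail bound for the sum of two copies of $U(\tau)$ that are conditionally independent given $\mathcal F_0$. By (3), a launch of depth $k$ requires $U(\tau)\le a-k$.

Apply Lemmas 2 and 3 with $T$ large. Outside an event of probability $e^{-3L_0}$, every EE in the window is the maximum of a burst with $\mathcal R_\tau\le CK$, because $g$ is unimodal. There are $O(K^2)$ possible launch times. Polynomial factors are negligible in all that follows.

Suppose $R/2<\mathcal R_\tau\le R$ for a dyadic multiple $R\ge2R_0$ of $R_0$. By Lemma 3(a), $A\ge H$ forces

$$
U(\tau-\ell)\le-K+\tilde O(RK^{-1/4}).\tag{22}
$$

By (11) and (21), this case has probability at most $\exp(-L_0-R^2/C)$.

We may thus assume $\mathcal R_\tau\le R_0$, and then $k\ge K-\tilde O(K^{0.56})$. Depths above $K+K^{0.56}$ have probability at most $\exp(-L_0-K^{1.56}/C)$. Given $\mathcal F_\tau$, the event $\max\Xi>K^{0.59}$ has probability at most $\exp(-K^{1.57}/C)$. Altogether, the discarded cases have probability at most $\exp(-L_0-K^{1.55})$.

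Define

$$
\lambda=\frac{10L_0}{7H}\asymp K^{0.6},\qquad L_1=L_0-\lambda d-\tfrac12\lambda^2\Theta=L_0+\tilde O(K^{1.5}).
$$

In the remaining case, (14) shows that an EE requires $X+M_{t_*}\ge-o(\lambda)$. Divide the depths into unit bins. By (21), a launch in the bin corresponding to $X$ has probability at most

$$
\exp\big[-L_1-\lambda X-\tfrac12\lambda^2\Theta+o(\lambda^2)\big].\tag{23}
$$

The exponential martingale inequality and (15) now give $p\le\exp[-L_1+o(\lambda^2)]$.

For the converse, use Lemma 4 with $\psi(t)=-ke^{bt}$, whose action is at most $bk^2/\sigma^2$. The event $\mathcal B$ then attains (23). Choose $\tau$ so that $\tau+t_*$ lies inside the window, and $k$ so that $X=-\lambda\Theta+\eta\lambda$, with $\eta>0$ small.

Tilt the law after $\tau$ by $\exp(\lambda M_{t_*}-\frac12\lambda^2\langle M\rangle_{t_*})$. This density has second moment $e^{\tilde O(K^{1.5})}$. By (11) and Cauchy–Schwarz, $\mathcal R_\tau\le R_0$ still holds with tilted probability tending to one.

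Under the tilt, $M-\lambda\langle M\rangle$ has variance at most $\Theta+1=o(\lambda^2)$. Hence $M_{t_*}=\lambda\Theta+o(\lambda)$ with probability tending to one, and then $A\ge H$. The peak is an EE, since $q<0$ shortly before the launch. Undoing the tilt and letting $\eta\to0$ gives

$$
L=L_1+o(\lambda^2)=L_0+\tilde O(K^{1.5}).\tag{24}
$$

Together with Lemma 3(a), this proves part (i).

### 3.6. Stronger noise improves forecasts before the rise time

Let $0<G<t_*$. For $G'$ near $G$, put $\vartheta=\sigma^2\Sigma(G')$. Split $M_{t_*}=M^-+M^+$ at the time $\tau+t_*-G'$. By (15), the two quadratic variations are $\Theta-\vartheta+o(1)$ and $\vartheta+o(1)$.

*Upper bound.* Take $G'<G$. For every relevant launch, the splitting time is positive, and conditioning on it in place of time $0$ can only increase $\|\cdot\|$. The conditional probability of the case retained in Section 3.5 is at most

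$$
\exp\big[\tfrac12\lambda(X+M^-)+\tfrac18\lambda^2\vartheta+o(\lambda^2)\big],
$$

and it vanishes unless $\langle M^-\rangle\le\Theta-\vartheta+o(1)$. Squaring, averaging, and using (23) gives

$$
\|\mathcal Y\|^2\le\exp\big[-L_1-\tfrac14\lambda^2\vartheta+o(\lambda^2)\big].
$$

The discarded cases are negligible here. By (5) and (24), $\log\mathrm{MCC}^*\le-\frac18\lambda^2\vartheta+o(\lambda^2)$.

*Lower bound.* Take $G'>G$, let $\tau$ be the grid time nearest $G'-t_*$, and split $M$ at time $0$. Choose $\mathcal B$ as in Section 3.5, now with $X=-\lambda(\Theta-\vartheta/2)+\eta\lambda$. Use the alarm

$$
\mathcal A=\mathcal B\cap\{M^-\ge\lambda(\Theta-\vartheta-\eta),\ \langle M^-\rangle\le\Theta-\vartheta+\eta\},
$$

which is admissible by Section 2.2. Equation (23) and the exponential inequality give $\mathbb P(\mathcal A)\le\exp[-L_1+O(\eta)\lambda^2]$.

Tilt $M^-$ by $\lambda$ and $M^+$ by $\lambda/2$. As before, with tilted probability tending to one,

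$$
M^-=\lambda(\Theta-\vartheta)+o(\lambda),\qquad M^+=\lambda\vartheta/2+o(\lambda),
$$

and both $\mathcal A$ and $\mathcal Y$ occur. Undoing the tilt gives

$$
\mathbb P(\mathcal A\cap\mathcal Y)\ge\exp\big[-L_1-\tfrac18\lambda^2\vartheta-O(\eta)\lambda^2\big].
$$

Insert these bounds in (4), then let $\eta\to0$ and $G'\to G$. Together with the upper bound, this gives

$$
\log\mathrm{MCC}^*\sim-\tfrac18\lambda^2\sigma^2\Sigma(G).
$$

Substituting $\lambda\sim10L/(7H)$ and $H\sim\Lambda(\sigma^2L/b)^{7/10}$ proves (12).

### 3.7. Stronger noise degrades forecasts beyond the rise time

Let $\tau_0=G-t_*>0$. A burst launched at $\tau_0-\Delta$ peaks in the window only if $u_p\ge\Delta$.

*Upper bound.* The exceptional event of probability $e^{-3L_0}$ is negligible in $\|\mathcal Y\|$. At a dyadic level $R\ge2R_0$, Lemma 3(a) gives $\tau\ge\tau_0-o(R^2/K^2)$. By (11), (21) and (22), this level contributes at most $\exp[-F(\tau_0)L_0-R^2/C]$.

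For $\mathcal R_\tau\le R_0$, depths above $K+K^{0.7}$ are negligible by (21). It remains to consider $K-\tilde O(K^{0.56})\le k\le K+K^{0.7}$, where Lemma 3(b) applies.

Suppose $u_p>0$, and round it to a grid value $u$. Averaging $\Xi(u)\ge\Xi(u')-2K^{0.58}$ over $0\le u'\le u$ shows that a centered Gaussian variable of variance $\sigma^2u/3$ exceeds $\frac23\gamma u^2-2K^{0.58}$. This variable is independent of $\mathcal F_\tau$. Summing over $u$, a delay of at least $\Delta>0$ has conditional probability at most

$$
\exp\big[-2\gamma^2\Delta^3/(3\sigma^2)+O(K^{1.59})\big].
$$

Combining this with (21) gives $\log\|\mathcal Y\|\le-F(\tau_0)L_0+\Omega+o(K^{1.6})$, where

$$
\Omega=\max_{\Delta\ge0}\Big[F'(\tau_0)L_0\Delta-\frac{2\gamma^2\Delta^3}{3\sigma^2}\Big]=\frac{bL_0K}{3\mu H}\operatorname{sech}^3(b\tau_0)\asymp K^{1.6}.
$$

The maximizer is $\Delta_*=K\operatorname{sech}(b\tau_0)/(\mu H)\asymp K^{-0.4}$. By (5) and (24),

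$$
\log\mathrm{MCC}^*\le-\tfrac12L\tanh(b\tau_0)+(1+o(1))\Omega.\tag{25}
$$

*Lower bound.* Let $\tau$ be the first grid time after $\tau_0-(1-\eta)\Delta_*$, and put $\alpha=\operatorname{sech}(b\tau)$. Use the alarm

$$
\mathcal A=\{q(0)\le-\alpha K+K^{0.1}\}.
$$

By (21), $\log\mathbb P(\mathcal A)\le-\alpha^2L_0+O(K^{1.1})$.

Apply Lemma 4 to the path that follows $-\alpha Ke^{bt}$ until time $0$, and then solves $\ddot\psi=b^2\psi$ to reach $-K-K^{0.57}$ at time $\tau$. Its action is

$$
L_0\Big[\alpha^2+\frac{(1-\alpha e^{-b\tau})^2}{1-e^{-2b\tau}}\Big]+O(K^{1.57})=L_0\big[F(\tau)+\tfrac12\alpha^2\big]+O(K^{1.57}).
$$

On the resulting event the alarm is raised. If also $\mathcal R_\tau\le R_0$, then $A\ge H$ by Lemma 3(a).

Let $f(u)=\gamma(u^2+\eta\Delta_*u)$ on $[0,\Delta_*]$, extended continuously by constants. Require the Brownian term of $\Xi$ to stay within $K^{1/2}$ of $f$. By the Cameron–Martin formula, this has conditional probability at least

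$$
\tfrac12\exp\big[-(1+O(\eta))\,2\gamma^2\Delta_*^3/(3\sigma^2)\big].
$$

This far exceeds the conditional probability, at most $e^{-K^{1.62}/C}$, of $\mathcal R_\tau>R_0$.

In this tube, $\Xi(\Delta_*)$ exceeds every value at $u\le(1-\eta)\Delta_*$ by a positive multiple of $K^{0.6}$. Lemma 3(b) then puts the peak in the window. Therefore

$$
\log\mathbb P(\mathcal A\cap\mathcal Y)\ge-L_0\big[F(\tau_0)+\tfrac12\alpha^2\big]+(1-O(\eta))\Omega.
$$

The product $\mathbb P(\mathcal A)p$ is exponentially smaller. Equation (4), with $\eta\to0$, gives the reverse of (25). Substituting $K/H\sim\Lambda^{-1}(\sigma^2L/b)^{-1/5}$ proves (13).

### 3.8. A stationary solution exists at every amplitude of the numerical study

Let $0<\sigma\le0.05$, and start at an off-axis equilibrium. By Lemma 2, all moments of the state are bounded uniformly in time. Use polar coordinates for $(z,w)$, allowing radius zero. By the Krylov–Bogolyubov argument, a subsequence of the time-averaged laws converges to an invariant law. It suffices to show that this law gives mass to the invariant set of positive radius.

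Put $\varrho=\frac12\log(6z^2+w^2)$ and $m=w/z$. Then

$$
\dot\varrho=\frac{(12-y)m-cm^2}{6+m^2}\ge-3-|y|.
$$

Since $\mathbb E\varrho(t)$ is bounded above, the limit law has $\mathbb E\dot\varrho\le0$. Suppose it were concentrated at radius zero. Then $y=U$, and $\dot m=6-U-cm-m^2$ on the projective line.

While $|U|\le1$, the interval $[1,4]$ is forward invariant, and $\dot\varrho\ge1$ on it. Moreover, $\dot m\ge1$ on $[-2,1]$, and $\dot m\le-m^2/9$ outside $(-3,4)$. Every direction outside $[-3,-2]$ therefore reaches $[1,4]$ within six time units.

Set $T=1/\sigma\ge20$. On a unit interval, $\sup|U|\le|U(0)|+2\sigma\sup|B|$. Consequently,

$$
\mathbb P\Big(\sup_{[0,T+6]}|U|>1\Big)\le4(T+7)e^{-0.018T^2}<0.09.
$$

Next write $B(t)=\xi\min(t,1)+B^\perp(t)$ for $t\ge0$, with $\xi$ standard normal and independent of $B^\perp$ and of the initial state. Suppose two values $\xi>\xi'$ both keep $m$ in $[-3,-2]$ throughout $[0,T]$. The difference $\delta=m_{\xi'}-m_\xi$ satisfies $\dot\delta\ge3\delta+U_\xi-U_{\xi'}$. Hence

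$$
1\ge\delta(T)\ge\tfrac13\sigma(\xi-\xi')e^{3(T-1)}.
$$

The probability of remaining in $[-3,-2]$ is thus at most $3Te^{-3(T-1)}<0.01$.

It follows that $\dot\varrho(T+6)\ge1$ with probability at least $0.9$. Since $\mathbb E|U|\le\sigma/\sqrt{2b}<0.14$, we get $\mathbb E\dot\varrho\ge0.9-0.3-0.14>0$, a contradiction. This completes the proof of the theorem. ∎

## 4. Discussion: intrinsic predictability redistribution

The gain and the loss have a common origin. At fixed prevalence, the launch depth is proportional to $\sigma$, whereas the burst height is proportional to $\sigma^{7/5}$. Stronger noise therefore selects bursts on which later noise has a smaller relative effect.

For $G<t_*$, the most predictable bursts are already rising when the forecast is issued, and their heights become easier to predict. For $G>t_*$, they have not yet been launched. The best forecast then relies on bursts that start slightly early and whose peaks drift into the window. Stronger noise reduces that drift, and the skill falls.

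The crossover agrees qualitatively with [9], where clean skill drops steeply over about six time units and the significant gains lie at $G\le5$. For sufficiently rare events, (1) gives a gain at $G=1,\dots,6$ and a loss at $G=7,\dots,30$.

The theorem also shows why prevalence must be controlled. At a common high threshold, $L\propto\sigma^{-2}$, and the leading terms of both (12) and (13) are proportional to $-\sigma^{-2}$. Stronger noise then helps on both sides of $t_*$, even with unlimited data. Matching training counts does not remove this effect.

The comparison has to be between positive amplitudes. At $\sigma=0$ the signal is analytic, so its exact past determines its future and $\mathrm{MCC}^*=1$. Any gain over the clean system must involve limited observations or an imperfect forecaster.

Several limitations remain. The theorem is asymptotic and gives no explicit threshold at which (1) sets in. It concerns events far rarer than those simulated in [9], so it does not certify the numerical gain reported there. The optimal MCC itself tends to zero, and (1) compares its rates of decay. Formula (13) holds for any history containing $y(0)$, but for a 15-unit history (12) is proved only as an upper bound. The gaps $G=0$ and $G=t_*$ are not covered.

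## 5. Conclusions

We derived the rare-event probability, burst shape, and optimal forecast skill of the stochastically forced flow (2). High bursts have tail exponent $10/7$ and a noise-independent profile with rise time $t_*\approx6.08$.

At equal and sufficiently small prevalence, stronger noise strictly raises the optimal MCC for each gap $0<G<t_*$ and strictly lowers it for each $G>t_*$. In this regime, NIPR is a property of the dynamics itself.

## Data and code availability

The work is analytical. No data were generated and no simulations were run.
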